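# A short proof of Ozawa's decay-rate theorem for Markov-modulated random walks

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ozawa determined the directional decay rate of the occupation measure of a Markov-modulated random walk killed on leaving the quadrant. We give a short, self-contained proof. Its main step is to average the logarithm of the occupation measure over a tube around the given ray and apply Jensen's inequality. The same proof works in every dimension, with countably many phases and unbounded jumps.

## 1. The theorem

Let $J$ be a finite or countable set of phases. Consider a Markov chain on $\mathbb Z^d\times J$ with transition probabilities
$$P\big((x,i),(x+s,j)\big)=A_s(i,j).$$
Let $Q$ be the restriction of $P$ to $S=\mathbb Z_+^d\times J$, and let $G=\sum_{n\ge0}Q^n$. Thus $G(y,y')$ is the expected number of visits to $y'$, starting from $y$, before the chain leaves $S$. In [1], $Q$ and $G(y,y')$ are written $P_+$ and $\tilde q_{y,y'}$.

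For $z\in\mathbb Z_+^d$ and $a=(x,j)\in S$, write $z+a=(z+x,j)$. The unit vectors are $e_1,\dots,e_d$, and inequalities between vectors are coordinatewise. Put
$$A(\theta)=\sum_s e^{\theta\cdot s}A_s,\qquad 
\Gamma=\Big\{\theta\in\mathbb R^d:\ \sum_{n\ge0}\lambda^nA(\theta)^n\text{ has finite entries for some }\lambda>1\Big\},$$
and $H(c)=\sup_{\theta\in\Gamma}\theta\cdot c$.

When $J$ is finite and the jumps are bounded, $\Gamma$ is the set where $A(\theta)$ has spectral radius less than $1$. In that case, if $Q$ is irreducible, then so is the stochastic matrix $A(0)$. With $\pi$ its stationary distribution, the drift has coordinates $\mu_r=\pi\big(\sum_s s_rA_s\big)\mathbf 1$.

**Theorem.** *Suppose that $Q$ is irreducible.*

1. *If $\Gamma\neq\emptyset$, then for every $c\in\mathbb Z_+^d$ the number $H(c)$ is finite, and*
$$\lim_{k\to\infty}\frac1k\log G(y,\,kc+o)=-H(c)\qquad\text{for all }y,o\in S.$$
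2. *If $J$ is finite, the jumps are bounded and $\mu_r<0$ for some $r$, then $\Gamma\ne\emptyset$.*

The main theorem of [1], Theorem 5.1, is the case where $d=2$, $J$ is finite, the jumps lie in $\{-1,0,1\}^2$, some $\mu_r$ is negative, and $c_1,c_2>0$. Irreducibility of $Q$ is Assumption 3.1 there. That theorem also assumes that the chain is aperiodic and that $y$ and $o$ lie on the axes. We need neither condition.

## 2. Previous work and what is new

The formula is due to Ozawa, and the two earlier proofs I know are his.

- In [1], the upper bound on $G$ comes from analytic continuation of a matrix generating function of two variables. The lower bound recodes the walk as a quasi-birth-and-death (QBD) process with infinitely many phases. It then uses separately proved results on convergence parameters and powers of infinite rate matrices.
- In [2], the formula is extended to skip-free walks in any dimension, with countably many phases and any nonzero $c\in\mathbb Z_+^d$. That paper develops the required theory of infinite block tridiagonal matrices, including matrix quadratic equations and a Wiener–Hopf factorization.

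Sharper asymptotics are known for neighbouring models. Walks without killing are treated by Ney and Spitzer [3] and, with finitely many phases, by Dussaule [4] and Ballu [5]. Killed walks without modulation are treated by Ignatiouk-Robert and Loree [6] and by Ignatiouk-Robert [7].

Those works use an exponential change of measure. To follow that route here, one first finds the point of $\partial\Gamma$ with normal $c$, using compactness of $\overline\Gamma$ and differentiability of the Perron eigenvalue. One then applies a limit theorem to the tilted walk and controls its exit from the quadrant.

**What is new** is the proof below, which needs neither the matrix theory nor these probabilistic steps. It reads the relevant $\theta$ off $G$ itself, as an averaged slope of $-\log G$. Its tools are telescoping sums, a diagonal subsequence, and the inequalities of Jensen and Hölder. No result from the references is used. The proof also removes the restriction to bounded jumps in [1, 2].

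Averaging a logarithm and applying Jensen's inequality is a known device for amenable groups; see Roblin [8] and Dougall and Sharp [9, Proposition 5.6]. The additional idea here is to average over a thin tube around a ray, so that the average retains the decay rate along that ray.

## 3. Proof

For $\rho>0$, define
$$\Gamma_\rho=\{\theta\in\mathbb R^d:\ uA(\theta)\le\rho u\ \text{ for some row vector }u\in(0,\infty)^J\}.$$

**Lemma.** *Let $Q$ be irreducible, let $g:S\to(0,\infty)$ satisfy $gQ\le g$, and put $f=-\log g$. For every $c\in\mathbb Z_+^d$ and $o\in S$ there is $\theta\in\Gamma_1$ such that*
$$\limsup_{k\to\infty}\frac{f(kc+o)}k=\theta\cdot c .$$

*Proof.* Since $Q(z+a,z+b)=Q(a,b)$, the inequality $gQ\le g$ gives
$$\sum_{a\in S}g(z+a)\,Q(a,b)\le g(z+b)\qquad(z\in\mathbb Z_+^d,\ b\in S).\tag{1}$$
Iterating, we get $g(z+a)Q^n(a,b)\le g(z+b)$ for all $n$. By irreducibility, there are therefore finite constants $C(a,b)$ with
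$$|f(z+a)-f(z+b)|\le C(a,b)\qquad\text{for all }z\in\mathbb Z_+^d.\tag{2}$$

For $k\ge1$ let $m=\lceil\sqrt k\,\rceil$. Let $Z=Tc+B$, where $T$ and $B$ are independent and uniform on $\{0,\dots,k-1\}$ and $\{0,\dots,m-1\}^d$ respectively. Define
$$F_k(a)=\mathbb E\,[f(Z+a)-f(Z+o)].$$
By (2), $|F_k(a)|\le C(a,o)$. So there is a diagonal subsequence along which $f(kc+o)/k$ tends to its upper limit and $F_k$ converges pointwise to some $F:S\to\mathbb R$. Note that $F(o)=0$. Set
$$\theta_r=F(e_r+o),\qquad u_j=e^{-F(0,j)}.$$

*(a) $F$ is affine.* Fix $a$ and let $\varphi(z)=f(z+a)-f(z+o)$. The average over $B_r$ telescopes, so
$$\big|F_k(e_r+a)-F_k(e_r+o)-F_k(a)\big|=\big|\mathbb E\,[\varphi(Z+e_r)-\varphi(Z)]\big|\le\frac{2C(a,o)}m .$$
In the limit, $F(e_r+a)=\theta_r+F(a)$. Hence $F(x+a)=\theta\cdot x+F(a)$ for all $x\in\mathbb Z_+^d$ and $a\in S$.

*(b) Its slope along $c$ is the upper limit.* The average over $T$ telescopes, so
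$$F_k(c+o)=\frac1k\,\mathbb E\,[f(kc+B+o)-f(B+o)]=\frac{f(kc+o)-f(o)}k+O\Big(\frac mk\Big).$$
The second equality holds because $B$ is a sum of at most $dm$ unit vectors, and by (2) each of them changes $f$ by at most $\max_rC(e_r+o,o)$. In the limit,
$$\theta\cdot c=F(c+o)=\limsup_{k\to\infty} f(kc+o)/k .$$

*(c) $\theta$ belongs to $\Gamma_1$.* Inequality (1) says that $\sum_aQ(a,b)\,e^{f(z+b)-f(z+a)}\le1$. Put $z=Z$, take expectations and apply Jensen's inequality to each term:
$$\sum_{a\in S}Q(a,b)\,e^{F_k(b)-F_k(a)}\le1 .$$
The terms are nonnegative, so the same inequality holds for $F$. Write $b=(x,j)$ and $a=(x-s,i)$. By (a), it becomes
$$\sum_{i\in J}\ \sum_{s\le x}u_i\,e^{\theta\cdot s}A_s(i,j)\le u_j .$$
Letting all coordinates of $x$ tend to infinity gives $uA(\theta)\le u$. ∎

**Proof of the theorem.** We first record two elementary facts about the sets $\Gamma_\rho$:
$$\Gamma=\bigcup_{0<\rho<1}\Gamma_\rho,\qquad\qquad(1-t)\Gamma_\sigma+t\,\Gamma_\rho\subset\Gamma_{\sigma^{1-t}\rho^{t}}\quad(0<t<1).\tag{3}$$

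For the first, $uA(\theta)\le\rho u$ implies $A(\theta)^n(i,j)\le\rho^nu_j/u_i$, so $\Gamma_\rho\subset\Gamma$ when $\rho<1$. Conversely, if $\sum_n\lambda^nA(\theta)^n$ is finite, then any row $u$ of it is positive by irreducibility and satisfies $uA(\theta)\le\lambda^{-1}u$.

For the second, suppose $uA(\theta)\le\sigma u$ and $vA(\eta)\le\rho v$. Hölder's inequality gives
$$\sum_{i,s}\big(u_ie^{\theta\cdot s}\big)^{1-t}\big(v_ie^{\eta\cdot s}\big)^{t}A_s(i,j)\le(\sigma u_j)^{1-t}(\rho v_j)^t ,$$
which is the required inequality for the vector $(u_j^{1-t}v_j^t)_{j\in J}$.

*Upper bound.* Let $y=(x,i)$ and $\theta\in\Gamma$. Ignoring the killing,
$$\sum_{x'\in\mathbb Z_+^d}e^{\theta\cdot(x'-x)}\,G\big(y,(x',j)\big)\le\sum_{n\ge0}A(\theta)^n(i,j)<\infty .\tag{4}$$
So $G$ is finite and $G(y,kc+o)=O(e^{-k\theta\cdot c})$. Since $\theta\in\Gamma$ is arbitrary,
$$\limsup_{k\to\infty}\frac1k\log G(y,kc+o)\le-H(c).$$

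*Lower bound.* The function $g=G(y,\cdot)$ is finite by (4) and positive by irreducibility. It satisfies $g=\delta_y+gQ\ge gQ$. The lemma gives $\theta\in\Gamma_1$ with
$$\liminf_{k\to\infty}\frac1k\log G(y,kc+o)=-\theta\cdot c .$$
Take any $\eta\in\Gamma$. By (3), $(1-t)\theta+t\eta\in\Gamma$ for $0<t<1$. Letting $t\downarrow0$ gives $\theta\cdot c\le H(c)$. Together with the upper bound, this shows that the limit exists and equals $-H(c)=-\theta\cdot c$, which is finite. Part 1 is proved.

*The drift condition.* Assume the hypotheses of part 2, and put $D=\sum_ss_rA_s$. The row vector $\pi D-\mu_r\pi$ annihilates $\mathbf 1$, which spans the right kernel of $I-A(0)$. Hence it equals $w(I-A(0))$ for some row vector $w$. Since $A(te_r)=A(0)+tD+O(t^2)$,
$$(\pi+tw)\,A(te_r)=(\pi+tw)+t\mu_r\pi+O(t^2).$$
For small $t>0$, the vector $u=\pi+tw$ is therefore positive, and $uA(te_r)<u$ in each of the finitely many coordinates. By (3), $te_r\in\Gamma$. ∎

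## 4. Two consequences

The convergence domain found in [1, Corollary 5.1] follows quickly. Let
$$\Phi_x(\theta)(i,j)=\sum_{x'\in\mathbb Z_+^d}e^{\theta\cdot x'}G\big((x,i),(x',j)\big),\qquad 
\mathcal D=\{\theta:\ \theta<\eta\text{ for some }\eta\in\Gamma\}.$$

**Corollary.** *If $Q$ is irreducible and $\Gamma\ne\emptyset$, then for every $x\in\mathbb Z_+^d$ the interior of $\{\theta:\Phi_x(\theta)<\infty\}$ is $\mathcal D$.*

*Proof.* The set $\mathcal D$ is open, and it is convex by (3). By (4), $\Phi_x$ is finite on $\mathcal D$.

Conversely, suppose $\Phi_x(\theta)$ is finite. For $c\in\mathbb Z_+^d$, the terms $e^{k\theta\cdot c}G((x,i),(kc,i))$ are then bounded in $k$, so the theorem gives $\theta\cdot c\le H(c)$. For real $c\ge0$, it follows that
$$\theta\cdot\lceil nc\rceil\le H(\lceil nc\rceil)\le nH(c)+\sum_r|H(e_r)| .$$
Dividing by $n$ and letting $n\to\infty$ gives $\theta\cdot c\le H(c)=\sup_{\eta\in\mathcal D}\eta\cdot c$.

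If $c$ has a negative coordinate, the supremum over $\mathcal D$ is infinite. So no hyperplane strictly separates $\theta$ from $\overline{\mathcal D}$, and $\theta\in\overline{\mathcal D}$. An open convex set is the interior of its closure, which finishes the proof. ∎

The lower bound for reflected processes in [1, Section 6] is also immediate. Let $\nu$ be the stationary distribution of an irreducible, positive recurrent QBD process on $S$. Suppose that its transitions from interior states are given by blocks $A_s$ satisfying the hypotheses of part 1. Then $g(a)=\nu((1,\dots,1)+a)$ is positive, finite and satisfies $gQ\le g$. Our lower bound used only these properties of $g$. Hence, for every vector $c$ of positive integers and every $j\in J$,
$$\liminf_{k\to\infty}\frac1k\log\nu(kc,j)\ge-H(c).$$
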